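\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{tikz}
\usetikzlibrary{decorations.pathreplacing}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\LL}{\mathcal{L}^{\infty}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
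\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}

\title{Walker--Wang quantum cellular automata are finite-depth circuits after infinite-dimensional stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Walker--Wang ground state of a unitary modular tensor category can be prepared by a finite-depth circuit with infinite-dimensional ancillas, provided that the Witt class of the category comes from completely rational conformal nets. This covers every abelian anyon theory. We then show that any quantum cellular automaton which disentangles such a state is itself a finite-depth circuit after stabilization. In particular this holds for the three-fermion automaton, which is non-trivial on finite-dimensional spins. This answers a question of Jones, Sopenko and Thorngren for these automata. The main step is a local factorization of the stabilized two-dimensional boundary algebra into type I factors. As a corollary, the Walker--Wang state of every unitary modular tensor category is invertible.
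\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of a lattice system that moves the support of each operator by a bounded distance. In one and two dimensions, every QCA on finite-dimensional spins is built from finite-depth circuits and shifts \cite{GNVW,FreedmanHastings}. In three dimensions, Haah, Fidkowski and Hastings \cite{HFH} found a QCA that disentangles the three-fermion Walker--Wang model \cite{WW,BCFV}, and argued that it is not of this form. Automata for other abelian anyon theories followed \cite{Haah21,Shirley,Sun1,Sun2}, along with the expectation that three-dimensional QCA are governed by the Witt group of modular tensor categories \cite{DMNO}. The non-triviality of the three-fermion QCA has now been proved by Kwan, Long and Haah \cite{KLH}; see also \cite{Yang}.

These results concern finite-dimensional local Hilbert spaces, and some obstructions do not survive when that restriction is lifted. Bunner and Jones \cite{BJ} showed that fusion spin chains of Morita equivalent categories become isomorphic once an infinite-dimensional ancilla is added at each site, an operation they call \emph{stabilization}. Jones, Sopenko and Thorngren \cite{JST} then showed that stabilized QCA are classified by the same group as invertible phases. The shift becomes trivial in their setting, while new non-trivial automata appear in two dimensions. They left open whether the three-dimensional automata above become trivial after stabilization. A positive answer is predicted by the belief that there are no bosonic invertible phases in three dimensions, and a negative answer would refute that belief.

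The method of \cite{BJ} needs a Morita equivalence as input. Its analogue one dimension higher is a Witt equivalence with the trivial category, which is exactly what the interesting examples lack. In this paper we show that a chiral conformal net can take its place. Let $\cB$ be a unitary modular tensor category whose Witt class comes from completely rational conformal nets. Every abelian anyon theory is an example.

\bigskip

\textbf{Main results.}

\medskip

\begin{enumerate}
\item The boundary algebra of the $\cB$ Walker--Wang model, after stabilization, is a two-dimensional tensor product of type I factors.

\medskip

\item The ground state of the model is prepared from a product state by a finite-depth circuit with infinite-dimensional ancillas.

\medskip

\item Every QCA that disentangles this state, and in particular the three-fermion QCA, is a finite-depth circuit after stabilization.
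\end{enumerate}

\bigskip

Locality is strict in all three statements: the gates have bounded support and no approximation is made. The ancillas are bosonic, and in the third statement they may start in an arbitrary state. By \cite{KLH}, that statement fails for finite-dimensional ancillas. We do not prove that \emph{every} three-dimensional QCA becomes trivial, since it is not known that all of them arise from Walker--Wang models.

The closest earlier results weaken the notion of a circuit in other ways. Fidkowski and Hastings \cite{FidkowskiHastings} relate the three-fermion QCA to a free-fermion Hamiltonian evolution, which has tails. Bauer \cite{Bauer} disentangles Walker--Wang models in the Witt classes generated by Ising categories, using fermionic auxiliary degrees of freedom. Sopenko \cite{Sopenko} builds chiral lattice states from vertex operator algebras, and \cite[Theorem E]{JST} factorizes the one-dimensional nets of diagonal rational conformal field theories. Our argument is also guided by coupled wire constructions \cite{TeoKane}, and by Henriques' description of the representation category of a conformal net as the Drinfeld center of a non-rigid tensor category with an absorbing object \cite{Henriques,HP}. We use neither as a formal input.

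Since $\cB\boxtimes\cB^{\rev}$ is always Witt trivial, we also obtain a statement with no hypothesis on the category.

\bigskip

\textbf{Corollary.}

\medskip

\begin{enumerate}[start=4]
\item The Walker--Wang state of any unitary modular tensor category is invertible, and is disentangled by a QCA after stabilization.
\end{enumerate}

\bigskip

\subsection{Mathematical formulation}

We write $\Rep(\cA)$ for the unitary modular tensor category of finite index representations of a completely rational conformal net $\cA$ \cite{KLM}, and $\cZ(\cC)$ for the Drinfeld center of a unitary fusion category $\cC$.

\begin{defn}\label{def:conformaltype}
A unitary modular tensor category $\cB$ is of \emph{conformal type} if there is a unitary braided equivalence
$$\cB\boxtimes\cZ(\cC_1)\cong\Rep(\cA_1)\boxtimes\Rep(\cA_2)^{\rev}\boxtimes\cZ(\cC_2)$$
for some unitary fusion categories $\cC_i$ and completely rational conformal nets $\cA_i$. Any of the auxiliary factors may be absent.
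\end{defn}

Every pointed unitary modular category is of the form $\Rep(\cA)$. Indeed, every non-degenerate quadratic form on a finite abelian group is the discriminant form of a positive definite even lattice \cite{Nikulin}, and the conformal net of that lattice has the required representation category \cite{DongXu,Bischoff}. By \cite{OpenAI}, the module category of any simple unitary strongly rational vertex operator algebra is a further example. We know of no unitary modular tensor category that is not of conformal type.

The boundary algebra of the Walker--Wang model is the \emph{braided categorical net} $\fB(\cB)$ of \cite{JNP}, a quasi-local algebra over $\Z^2$. Let $\LL(\Z^d)$ be the quasi-local algebra with one copy of $B(\ell^2(\N))$ at each site, and let $A^\infty=A\otimes\LL(\Z^d)$ denote stabilization. Precise definitions are in Section \ref{sec:background}.

\begin{thm}[see Corollary \ref{cor:net}]
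If $\cB$ is of conformal type, there is a bounded spread isomorphism $\fB(\cB)^\infty\cong\LL(\Z^2)$.
\end{thm}

The idea comes from \cite{BJ}. There, stabilization places an absorbing object $W$ at each site of a chain. One factors $W$ into two halves, and then fuses the right half at each site with the left half at the next. We apply this to entire rows of a two-dimensional lattice. A row of copies of $W$ acts on a one-dimensional net $A$ as an endomorphism $\rho$, and the rows of $\fB(\cB)^\infty$ are the relative commutants in the tower $A\supseteq\rho(A)\supseteq\rho^2(A)\supseteq\cdots$. We find a tensor product $M$ of type I factors lying halfway down the first step, which refines the tower to
$$A\ \supseteq\ M\ \supseteq\ \rho(A)\ \supseteq\ \rho(M)\ \supseteq\ \rho^2(A)\ \supseteq\ \cdots.$$
Regrouping the steps as $M\supseteq\rho(M)\supseteq\rho^2(M)\supseteq\cdots$ gives layers that decouple.

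Let $\psi_\cB$ denote the Walker--Wang ground state on $\Z^3$. The factorization lets us cut $\psi_\cB$ along any coordinate plane by a circuit, which leads to the next two theorems.

\begin{thm}[see Theorem \ref{thm:state}]
If $\cB$ is of conformal type and $\omega$ is a pure product state on $\LL(\Z^3)$, then a finite-depth circuit carries $\psi_\cB\otimes\omega$ to a pure product state.
\end{thm}

\begin{thm}[see Theorem \ref{thm:qca}]
Let $\alpha$ be a QCA on $\Z^3$ that carries a pure product state to $\psi_\cB$, up to circuits and ancillas. If $\cB$ is of conformal type, then $\alpha\otimes\id_{\LL(\Z^3)}$ is a finite-depth circuit.
\end{thm}

\section{Braided categories on the lattice}\label{sec:background}

All Hilbert spaces are separable, all von Neumann algebras have separable predual, and all subalgebras and homomorphisms are unital. A \emph{box} in $\Z^d$ is a product of finite intervals. We write $Y^{+R}$ for the $R$-neighborhood of $Y$ in the $\ell^\infty$ metric.

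\subsection{Quasi-local algebras}

\begin{defn}
A \emph{quasi-local algebra} over $\Z^d$ is a C*-algebra $A$ with a von Neumann subalgebra $A_\Lambda$ for each box $\Lambda$. We require that $\Lambda\subseteq\Delta$ gives a normal inclusion $A_\Lambda\subseteq A_\Delta$, that the algebras of disjoint boxes commute, and that $\bigcup_\Lambda A_\Lambda$ is norm dense.

A \emph{bounded spread isomorphism} is a $*$-isomorphism such that, for some $R$, both it and its inverse map the algebra of each box $\Lambda$ normally into the algebra of $\Lambda^{+R}$. We write $A\cong A'$ if one exists.
\end{defn}

Tensor products are formed locally, so that $(A\otimes A')_\Lambda=A_\Lambda\vt A'_\Lambda$. Regrouping on each site gives $\LL\otimes\LL\cong\LL$. If $P$ and $Q$ lie in a common local algebra, then $P\vee Q$ is the von Neumann algebra they generate there. We will often use that for a type I factor $Q$ commuting with $P$,
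\begin{equation}\label{eq:typeI}
P\vee Q\cong P\vt Q,\qquad Q'\cap(P\vee Q)=P.
\end{equation}

\begin{lem}\label{lem:recognize}
Let $D$ be a quasi-local algebra over $\Z^d$, and let $F_x\subseteq D_{\{x\}^{+R}}$, $x\in\Z^d$, be mutually commuting type $\mathrm I_\infty$ factors. If each $D_\Lambda$ is contained in $\bigvee_{x\in\Delta}F_x$ for some finite set $\Delta$, then $D\cong\LL(\Z^d)$.
\end{lem}

\begin{proof}
Identify each $F_x$ with $B(\ell^2(\N))$. By \eqref{eq:typeI} this gives an isometric homomorphism $\LL(\Z^d)\to D$ of spread $R$, which is onto by hypothesis. An element of $D_\Lambda$ lies in some $\overline{\bigotimes}_{x\in\Delta}F_x$ and commutes with $F_x$ for $x\notin\Lambda^{+R}$. It therefore lies in $\overline{\bigotimes}_{x\in\Lambda^{+R}}F_x$, so the inverse also has spread $R$.
\end{proof}

\subsection{Braided categorical nets}

For a unitary fusion category $\cC$, let $\Hilb(\cC)$ be its completion under countable direct sums. Its objects are sums $\bigoplus_{a\in\Irr(\cC)}H_a\boxtimes a$ with Hilbert space multiplicities. Following \cite{BJ}, put
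$$X:=\bigoplus_{a\in\Irr(\cC)}a,\qquad W:=\ell^2(\N)\boxtimes X.$$
Comparing multiplicities shows that $W$ is \emph{absorbing}:
\begin{equation}\label{eq:absorb}
Y\otimes W\cong W\cong W\otimes Y\qquad\text{unitarily, for every }Y\neq0.
\end{equation}

Now let $\cB$ be a unitary braided fusion category, and let $\Lambda\subseteq\Z^2$ be a box. We write $X^{\otimes\Lambda}$ for the tensor product of copies of $X$ indexed by $\Lambda$, taken row by row, starting with the lowest row. We identify it with the product taken column by column, using the braid in which the strand from the column further left passes over at each crossing. The braided categorical net \cite{JNP} has local algebras
$$\fB(\cB)_\Lambda:=\End_\cB(X^{\otimes\Lambda}).$$
To add rows to a box, one tensors with identities in the row order. To add columns, one tensors with identities in the column order. Equivalently, local operators are ribbon diagrams in $\Lambda\times[0,1]$ whose strands end at lattice points, and inclusions add vertical strands.

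Three properties follow directly from the definition.
\begin{enumerate}
\item The stabilization $\fB(\cB)^\infty$ is given by the same construction with $W$ in place of $X$.
\item We have $\fB(\cB\boxtimes\cB')\cong\fB(\cB)\otimes\fB(\cB')$.
\item The net $\fB(\cB^{\rev})$ is the mirror image of $\fB(\cB)$.
\end{enumerate}
By the third property, conventions for over- and under-crossings do not affect whether $\fB(\cB)^\infty\cong\LL(\Z^2)$.

\subsection{Localized endomorphisms}

A quasi-local algebra $A$ over $\Z$ satisfies \emph{Haag duality} if every element of $A$ that commutes with $A_J$ for all $J$ disjoint from $I$ lies in $A_I$. Assume this holds. An endomorphism $\sigma$ of $A$ is \emph{localized} in $I$ if it is the identity on $A_J$ for $J$ disjoint from $I$, and restricts to a normal endomorphism of $A_J$ for $J\supseteq I$. It is \emph{transportable} if for every site there is a local unitary $w$ with $\Ad w\circ\sigma$ localized at that site.

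We recall the standard structure of these endomorphisms \cite{FRS}. The transportable localized endomorphisms form a braided W*-tensor category. The tensor product is composition, and on intertwiners it is given by $x\otimes1_\sigma=x$ and $1_\sigma\otimes x=\sigma(x)$. Intertwiners between endomorphisms localized in $I$ lie in $A_I$. If $\sigma$ is localized to the left of $\tau$, then $\sigma\tau=\tau\sigma$, and the crossing in which $\sigma$ passes over $\tau$ is the identity operator.

\subsection{Spin systems and circuits}

A \emph{spin system} is a quasi-local algebra with $S_\Lambda=B(\bigotimes_{x\in\Lambda}H_x)$, where the $H_x$ may be finite or infinite-dimensional. States are assumed normal on each local algebra. A \emph{QCA} is a bounded spread automorphism of a spin system.

A \emph{circuit} is a finite composition of layers, each of which conjugates by a family of unitary gates with disjoint supports of bounded diameter. Its \emph{size} is the sum, over layers, of one plus the largest diameter of a gate. We write $\psi\sim\psi'$ if the two states are related by a circuit after each is tensored with a pure product state of $\LL$ and the site Hilbert spaces are identified. A state is \emph{stably trivial} if it is equivalent in this sense to a pure product state.

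Suppose that $\{u_i\}$ are commuting unitaries with supports of diameter at most $r$, and that each site lies in finitely many supports. Then $\prod_i\Ad u_i$ is a circuit of size bounded in terms of $r$ and $d$. To see this, tile $\Z^d$ by cubes and assign each $u_i$ to a cube that meets its support. Multiply together the unitaries assigned to each cube, and color the cubes so that gates of the same color have disjoint supports.

Consequently, circuits of uniformly bounded size on disjoint sets of tensor factors can be run in parallel, provided that each site is involved in finitely many of them. Moving tensor factors by a bounded distance preserves $\sim$, since it can be done by swapping with ancillas.

\subsection{The Walker--Wang model}\label{sec:ww}

We use the form of the model in \cite{JNP}. Each vertex of $\Z^3$ carries the finite-dimensional skein space of a small ball with six legs labelled by $X$. There are commuting projections for edges, which match labels, and for plaquettes. Let $S$ be the spin system and let $p_\Lambda\in S_\Lambda$ be the product of the projections supported in a box $\Lambda$. There is a unique state $\psi_\cB$ with $\psi_\cB(p_\Lambda)=1$ for all $\Lambda$. It is pure and translation invariant \cite{JNPW,JNP}.

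Evaluation of diagrams identifies the range of $p_\Lambda$ with the skein space of a ball whose legs are the half-edges leaving $\Lambda$. The algebra $\End(X^{\otimes I})$ acts on this space by gluing diagrams to the legs on a face $I$. This description treats the three coordinate directions alike.

Fix a half-space $\mathbb H=\{x_k\le0\}$. A \emph{boundary box} is a box in $\mathbb H$ which has a face in the plane $x_k=0$, and whose sides exceed a fixed constant. We need the following form of the result that the model is locally topologically ordered with boundary algebra the braided categorical net.

\begin{thm}[\cite{JNP}]\label{thm:jnp}
Let $\fB$ be $\fB(\cB)$ or its mirror image, according to orientation. For each boundary box $\Lambda$ with face $I$, there is a unital $*$-homomorphism $\Gamma_\Lambda:\fB_I\to p_\Lambda S_\Lambda p_\Lambda$, and these have the following properties.
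\begin{enumerate}[label=\textup{(W\arabic*)}]
\item If $\Lambda\subseteq\Delta$ are boundary boxes, then $\Gamma_\Lambda(b)$ commutes with $p_\Delta$, and $\Gamma_\Lambda(b)p_\Delta=\Gamma_\Delta(b)$.
\item For each local operator $a$ supported in $\mathbb H$, there is a boundary box $\Delta$ containing its support such that $p_\Delta ap_\Delta$ is in the image of $\Gamma_\Delta$.
\end{enumerate}
\end{thm}

The model is often written with variables on the edges of a cubic lattice, or of its trivalent resolution. One passes to the form above by copying each edge label to its endpoints and changing basis locally, so the ground states are equivalent under $\sim$.

\section{Cutting one-dimensional nets}

We isolate the properties of a one-dimensional net that the factorization will use. The last one says that a single endomorphism can sever the net, so that its image lies in the algebra generated by two separated pieces.

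\begin{defn}\label{def:realization}
A \emph{split realization} of a unitary braided fusion category $\cB$ is a quasi-local algebra $A$ over $\Z$ with the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $A$ satisfies Haag duality.
\item For each interval $I$ there is a type $\mathrm I_\infty$ factor $F$ with $A_I\subseteq F\subseteq A_{I^{+1}}$.
\item Every localized endomorphism is transportable. The braided W*-tensor category they form is equivalent to the category of non-zero objects of $\Hilb(\cB)$ or of $\Hilb(\cB^{\rev})$.
\item For each $n\in\Z$ there is an endomorphism $\sigma$ localized in $[n,n+3]$ such that
$$\sigma(A_{[a,b]})\subseteq A_{[a,n]}\vee A_{[n+3,b]}\qquad\text{whenever }a\le n\text{ and }b\ge n+3.$$
\end{enumerate}
\end{defn}

\subsection{Conformal nets}

Let $\cA$ be a non-trivial completely rational conformal net on $S^1=\mathbb R\cup\{\infty\}$, with vacuum Hilbert space $H$. We use the following standard facts, for which see \cite{KLM}.
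\begin{enumerate}
\item Each $\cA(I)$ is a type III factor, and $\cA(I)'=\cA(I')$ for the complementary interval $I'$.
\item (Strong additivity.) If removing a point from $I$ leaves $I_1\cup I_2$, then $\cA(I)=\cA(I_1)\vee\cA(I_2)$.
\item (Split property.) If $\overline I\subseteq J$, there is a type I factor between $\cA(I)$ and $\cA(J)$. Hence $\cA(I_1)\vee\cA(I_2)\cong\cA(I_1)\vt\cA(I_2)$ for intervals with disjoint closures.
\item The transportable localized endomorphisms of the restriction of $\cA$ to $\mathbb R$ correspond to the representations of $\cA$. Each of these is a direct sum of simple objects of $\Rep(\cA)$.
\end{enumerate}
Diffeomorphism covariance is part of our definition of a conformal net. Thus each orientation preserving diffeomorphism $f$ is implemented by a unitary $V_f$ with $\Ad V_f(\cA(I))=\cA(f(I))$, and $\Ad V_f$ is the identity on $\cA(I)$ if $f$ is the identity on $I$.

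\begin{thm}\label{thm:conformal}
The algebras $A_{[a,b]}:=\cA((a,b+1))$ define a split realization of $\Rep(\cA)$.
\end{thm}

\begin{proof}
Property (R1) follows from duality and strong additivity, and (R2) is the split property.

For (R3), let $\sigma$ be localized in a bounded interval $I$, and let $J$ be any bounded interval. Choose a diffeomorphism $f$ with compact support in $\mathbb R$ and $f(I)\subseteq J$. By duality $V_f$ is a local unitary, and
$$\Ad V_f\circ\sigma\circ\Ad V_f^*=\Ad\big(V_f\,\sigma(V_f)^*\big)\circ\sigma$$
is localized in $J$. So $\sigma$ is transportable, and fact (4) gives the rest of (R3).

We prove (R4) for $n=0$, so the four sites form the interval $K=(0,4)$. The algebra $\cA((-1,1))\vt\cA((3,5))$ is a type III factor. It acts normally on $H\otimes H$, and also on $H$ by the split property. Any two such representations are unitarily equivalent, so there is a unitary $U:H\to H\otimes H$ with
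$$Ux_1x_2U^*=x_1\otimes x_2,\qquad x_1\in\cA((-1,1)),\quad x_2\in\cA((3,5)).$$
Put $J_1=(-1,0)$ and $J_2=(4,5)$. Since $\cA(K)$ commutes with $\cA(J_1)$ and $\cA(J_2)$,
$$U\cA(K)U^*\subseteq\big(\cA(J_1)\vt\cA(J_2)\big)'=\cA(J_1')\vt\cA(J_2').$$
The interval $J_1'$ begins at $0$, and $J_2'$ ends at $4$. We can therefore choose diffeomorphisms $f_1,f_2$ of $S^1$ with
$$f_1(J_1')=(0,1),\quad f_1=\id\text{ on }(0,\tfrac12),\qquad f_2(J_2')=(3,4),\quad f_2=\id\text{ on }(\tfrac72,4).$$
Let $\sigma_0$ be the restriction of $\Ad\big(U^*(V_{f_1}\otimes V_{f_2})U\big)$ to $\cA(K)$. Then
\begin{equation}\label{eq:sigma0}
\sigma_0(\cA(K))\subseteq\cA((0,1))\vee\cA((3,4)),
\end{equation}
and $\sigma_0$ is the identity on $\cA((0,\frac12))$ and on $\cA((\frac72,4))$.

It remains to extend $\sigma_0$ to larger intervals. Put $K_0=(\frac14,\frac{15}4)$. The algebra $\sigma_0(\cA(K_0))$ commutes with $\cA(K')$, $\cA((0,\frac14))$ and $\cA((\frac{15}4,4))$. By strong additivity and duality it lies in $\cA(K_0)$.

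Given a bounded interval $(s,t)\supseteq K$, choose a diffeomorphism $f$ that maps $(s,t)$ onto $K$ and is the identity on $K_0$. The normal endomorphism $\Ad V_f^*\circ\sigma_0\circ\Ad V_f$ of $\cA((s,t))$ agrees with $\sigma_0$ on $\cA(K_0)$, and is the identity on $\cA((s,\frac12))$ and $\cA((\frac72,t))$. These three algebras generate $\cA((s,t))$. Hence the extension does not depend on $f$, and the extensions for different $(s,t)$ are compatible.

Together they define an endomorphism $\sigma$ of $A$ localized in $K$. By \eqref{eq:sigma0} it maps $\cA((s,t))$ into $\cA((s,1))\vee\cA((3,t))$, which is (R4).
\end{proof}

The endomorphism $\sigma_0$ is a variant of Longo's canonical endomorphism, for inclusions of the kind studied in \cite{LR,KLM}.

\subsection{Stabilized fusion spin chains}

Let $\cC$ be a unitary fusion category. Its stabilized fusion spin chain has local algebras $A_I=\End_{\Hilb(\cC)}(W^{\otimes I})$, with inclusions given by tensoring with identities. We use two results of \cite{BJ}. First, $A$ satisfies Haag duality \cite[Corollary 3.6]{BJ}. Second, the braided functor from $\cZ(\cC)$ constructed in \cite{Jones} extends to an equivalence between $\Hilb(\cZ(\cC))$ and the category of DHR bimodules of $A$ \cite[Theorem 5.2]{BJ}. This subsection is needed only to pass to Witt classes, and is not used for abelian anyon theories.

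\begin{thm}\label{thm:fusion}
The stabilized fusion spin chain of $\cC$ is a split realization of $\cZ(\cC)$.
\end{thm}

\begin{proof}
Property (R1) was just quoted. For (R2), write $W^{\otimes I}=\bigoplus_aH_a\boxtimes a$, so that $A_I=\bigoplus_aB(H_a)$. Choosing unitaries $a\otimes W\cong W$ gives
$$W^{\otimes I}\otimes W\cong\Big(\bigoplus_aH_a\Big)\boxtimes W,$$
and we take $F=B(\bigoplus_aH_a)$.

For (R3), let $\sigma$ be localized in $K=[0,n-1]$. We move it to the site $n$. Choose a unitary $v:W^{\otimes[-1,n-1]}\to W$ and an isometry $s:\mathbf 1\to W^{\otimes K}$. Put $q=ss^*\in A_K$ and $t=v\otimes s\in A_{[-1,n-1]}$. Then $t$ is an isometry with $tt^*=q$. For $x\in A_{[-m,n-1]}$ we have
$$txt^*=(vxv^*)\otimes q,$$
where identities on the left are suppressed and $vxv^*\in A_{[-m,-1]}$. Write $\sigma(q)=zz^*$ for an isometry $z:Y\to W^{\otimes K}$, and note that $Y\ne0$. Since $\sigma$ fixes $vxv^*$,
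$$\sigma(x)=\sigma(t)^*\big(vxv^*\otimes zz^*\big)\sigma(t)=u^*(x\otimes1_Y)u,\qquad u:=(v^*\otimes z^*)\sigma(t).$$
The morphism $u$ is unitary because $\sigma(t)\sigma(t)^*=\sigma(q)$. By \eqref{eq:absorb} there is a unitary $h:Y\otimes W\to W$. Set $w=(1\otimes h)(u\otimes1_W)\in A_{[-1,n]}$. Then $\Ad w\circ\sigma$ is the identity on the algebras to the left of $n$ and on those to the right of $n$.

Thus a localized endomorphism can be moved to any site on its right, and by symmetry to any site on its left. Doing both in turn shows that it is transportable. A transportable endomorphism defines a DHR bimodule, namely $A$ with the left action twisted by $\sigma$. This assignment is fully faithful and respects tensor products and braidings, up to reversal of order.

Conversely, the bimodule of a non-zero $Y\in\cZ(\cC)$ contains the space $\Hom(W,W\otimes Y)$ at each site. By \eqref{eq:absorb} this space contains a unitary, which is a localized basis with one element, so the bimodule comes from an endomorphism. Countable direct sums are formed using isometries of the ancilla. Together with \cite[Theorem 5.2]{BJ}, this proves (R3).

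For (R4), regard $\cC\boxtimes\cC$ as a $\cC$-bimodule category, with the left action on the first factor and the right action on the second. There is a faithful unitary bimodule functor
$$R:\cC\to\cC\boxtimes\cC,\qquad R(c)=\bigoplus_{a\in\Irr(\cC)}(c\otimes\overline a)\boxtimes a.$$
It is the forgetful functor when $\cC$ is viewed as the category of modules over the Longo--Rehren Q-system \cite{LR,Mueger}. Extend $R$ to countable direct sums. Comparing multiplicities, we can choose a unitary $R(W^{\otimes4})\cong W\boxtimes W$. With the bimodule structure of $R$, it gives unitaries
$$R\big(W^{\otimes l}\otimes W^{\otimes4}\otimes W^{\otimes m}\big)\cong W^{\otimes(l+1)}\boxtimes W^{\otimes(m+1)}.$$
We obtain normal homomorphisms
$$\End(W^{\otimes(l+4+m)})\xrightarrow{\ R\ }\End(W^{\otimes(l+1)})\vt\End(W^{\otimes(m+1)})\longrightarrow\End(W^{\otimes(l+4+m)}),$$
where the second arrow is $x\otimes y\mapsto x\otimes1_{W\otimes W}\otimes y$. The coherence of the bimodule structure makes these compatible as $l$ and $m$ grow. Its naturality makes them the identity on the algebras of the first $l$ sites and of the last $m$ sites. They define the required $\sigma$.
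\end{proof}

\section{Stable factorization of braided categorical nets}

Throughout this section $A$ is a split realization of $\cB$. Replacing $\cB$ by $\cB^{\rev}$ if necessary, we assume that the first alternative in (R3) holds. Divide $\Z$ into cells $C_k=[4k,4k+3]$. For an interval $I$ of cell indices, write $A(I)$ for the local algebra of $\bigcup_{k\in I}C_k$.

Suppose that $\rho_k$ is localized in $C_k$ for each $k$. These endomorphisms commute, and we put $\rho_I=\prod_{k\in I}\rho_k$. There is a unique endomorphism $\rho$ of $A$ that agrees with $\rho_I$ on $A(I)$ for every $I$, and it preserves each $A(I)$. All of these maps are injective, since by (R2) every local algebra lies in a local type I factor.

\begin{lem}\label{lem:factor}
One can choose endomorphisms $\rho_k$ localized in $C_k$, each corresponding to the absorbing object $W\in\Hilb(\cB)$, and mutually commuting type $\mathrm I_\infty$ factors $M_k\subseteq A([k,k+1])$, such that
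\begin{equation}\label{eq:factor}
\rho\big(A([a,b])\big)\subseteq M_{a-1}\vee M_a\vee\dots\vee M_b\qquad\text{for all }a\le b.
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma_k$ be given by (R4) for the cell $C_k$. By (R3), there is an endomorphism $\tau_k$ localized in $C_k$ that corresponds to $W$. Put $\rho_k=\sigma_k\tau_k$. By (R3) and \eqref{eq:absorb}, it also corresponds to $W$.

Let $D_k=[4k+3,4k+4]$ be the pair of sites where $C_k$ meets $C_{k+1}$, boxed in the picture below. Use (R2) to choose $M_k$ with $A_{D_k}\subseteq M_k\subseteq A_{D_k^{+1}}$. The intervals $D_k^{+1}$ are disjoint, so the $M_k$ commute.

\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \x in {0,...,11}{\fill (\x,0) circle (2pt);}
\foreach \x/\n in {0/{k-1},4/{k},8/{k+1}}{
\draw[decorate,decoration={brace,amplitude=5pt}] (\x-0.3,0.5)--(\x+3.3,0.5) node[midway,above=6pt]{$C_{\n}$};}
\foreach \x in {3,7}{\draw[red,thick] (\x-0.3,-0.25) rectangle (\x+1.3,0.25);}
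\foreach \x/\n in {2/{k-1},6/{k}}{
\draw[decorate,decoration={brace,mirror,amplitude=5pt}] (\x-0.3,-0.5)--(\x+3.3,-0.5) node[midway,below=6pt]{$M_{\n}$};}
\end{tikzpicture}
\end{center}

Let $I=[a,b]$. Then $\rho_I=\sigma_I\tau_I$, and $\tau_I$ preserves $A(I)$. Apply $\sigma_a,\sigma_{a+1},\dots,\sigma_b$ to $A(I)$ in that order. Each one cuts the rightmost remaining interval in two, and fixes the pieces already cut off. Hence
$$\sigma_I(A(I))\subseteq A_{\{4a\}}\vee A_{D_a}\vee\dots\vee A_{D_{b-1}}\vee A_{\{4b+3\}}.$$
Since $4a\in D_{a-1}$ and $4b+3\in D_b$, this gives \eqref{eq:factor}.
\end{proof}

Fix these choices. We next identify the upper half of $\fB^\infty:=\fB(\cB)^\infty$ with the relative commutants of the tower defined by $\rho$. Let $T$ be the automorphism of $\fB^\infty$ that translates upward by one row.

\begin{lem}\label{lem:tower}
There are compatible normal identifications
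$$\fB^\infty_{I\times[a,b]}=\rho^a\big(A(I)\cap\rho^{\,b-a+1}(A)'\big),\qquad0\le a\le b,$$
under which $T$ acts as $\rho$.
\end{lem}

\begin{proof}
Fix a braided equivalence as in (R3), and unitaries identifying the image of each $\rho_k$ with $W$. The endomorphism $\rho_I^m$ is the tensor product of the $\rho_k$ over $I\times[0,m-1]$ in the row order. This identifies $\fB^\infty_{I\times[0,m-1]}$ with the algebra of self-intertwiners
$$\End(\rho_I^m)=A(I)\cap\rho_I^m(A)'.$$
If $y\in A(J)$ with $J\supseteq I$, then $\rho^m(y)$ is obtained from $\rho_I^m(y)$ by applying $\prod_{k\in J\setminus I}\rho_k^m$. That map is injective and fixes $A(I)$. It follows that $\End(\rho_I^m)=A(I)\cap\rho^m(A)'$.

We now compute the inclusions. Each crossing in the braid from the row order to the column order has some $\rho_k$ passing over some $\rho_l$ with $k<l$. Such a crossing is the identity operator, so the whole braid is the identity. Let $x\in\End(\rho_I^m)$.
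\begin{itemize}
\item Adding a row above, or a column on the right, sends $x$ to $x\otimes1=x$.
\item Adding a column $k$ on the left sends $x$ to $\rho_k^m(x)$, which equals $x$ because $k\notin I$.
\item Adding a row below sends $x$ to $\rho_I(x)=\rho(x)$.
\end{itemize}
These are the claimed inclusions, and the last one shows that $T$ acts as $\rho$.
\end{proof}

\begin{thm}\label{thm:net}
If $\cB$ has a split realization, then $\fB(\cB)^\infty\cong\LL(\Z^2)$.
\end{thm}

\begin{proof}
Write $M_I=\bigvee_{k\in I}M_k$, which is a type I factor, and let $M=\bigcup_IM_I$. By Lemma \ref{lem:factor}, $\rho$ maps every local algebra of $A$ into $M$, and $\rho(M_k)\subseteq M_{[k-1,k+1]}$. Define
$$N_I:=M_I\cap\rho(M)'.$$
The algebras $N_I$ and their vertical translates will be the decoupled layers.

\medskip
\noindent\emph{Step 1: splitting $M$.} We claim that
\begin{equation}\label{eq:split}
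M_I\subseteq N_{I^{+2}}\vee\rho(M_{I^{+1}}).
\end{equation}
Let $e_{ij}$ be matrix units for the type I factor $Q=\rho(M_{I^{+1}})\subseteq M_{I^{+2}}$. For $x\in M_I$, put $x_{ij}=\sum_le_{li}\,x\,e_{jl}\in Q'\cap M_{I^{+2}}$. If $k\notin I^{+1}$, then $\rho(M_k)$ commutes with $x$ and with $Q$, and hence with $x_{ij}$. So $x_{ij}\in N_{I^{+2}}$. Since $x=\sum_{i,j}x_{ij}e_{ij}$ in the weak operator topology, \eqref{eq:split} follows.

\medskip
\noindent\emph{Step 2: factorizing one layer.} Let $L$ be a separate copy of $\LL(\Z)$, and identify $L_k$ with $M_k$. By \eqref{eq:typeI}, the formula $\mu(n\otimes m)=n\rho(m)$ defines compatible injective normal homomorphisms
$$\mu:N_J\vt L_J\to M_{J^{+1}}.$$
By \eqref{eq:split}, $M_k$ lies in the image for $J=[k-2,k+2]$. The algebras
$$F_k:=\mu^{-1}(M_k)\subseteq N_{[k-2,k+2]}\vt L_{[k-2,k+2]}$$
are therefore mutually commuting type $\mathrm I_\infty$ factors. Moreover,
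\begin{equation}\label{eq:layer}
N_J\vt L_J\subseteq\bigvee_{k\in J^{+1}}F_k.
\end{equation}

\medskip
\noindent\emph{Step 3: the layers are local and commute.} The algebra $N_I$ lies in $A(I^{+1})$ and commutes with $\rho(M)$. It therefore commutes with $\rho^2(A)$. By Lemma \ref{lem:tower},
$$N_I\subseteq\fB^\infty_{I^{+1}\times[0,1]}.$$
Thus $T^j(N_I)\subseteq\fB^\infty_{I^{+1}\times[j,j+1]}$ for every $j\in\Z$. For $j\ge1$ we have $T^j(N_J)=\rho^j(N_J)\subseteq\rho(M)$, which commutes with $N_I$. Translating, we see that $T^i(N_I)$ and $T^j(N_J)$ commute whenever $i\ne j$.

\medskip
\noindent\emph{Step 4: the layers generate.} Let $x\in\fB^\infty_{I\times[1,m]}$. By Lemmas \ref{lem:factor} and \ref{lem:tower}, $x$ lies in $M_{I^{+1}}$ and commutes with $\rho^{m+1}(A)$. Iterating \eqref{eq:split}, we find an interval $J$ with
$$M_{I^{+1}}\subseteq P\vee\rho^{m+1}(M_J),\qquad P:=N_J\vee\rho(N_J)\vee\dots\vee\rho^m(N_J).$$
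The type I factor $\rho^{m+1}(M_J)$ commutes with both $P$ and $x$. By \eqref{eq:typeI}, $x\in P$. Translating, every local algebra of $\fB^\infty$ lies in the algebra generated by finitely many of the $T^j(N_J)$.

\medskip
\noindent\emph{Step 5: conclusion.} Put $D=\fB^\infty\otimes\LL(\Z^2)$, and let $\iota_j$ embed $L$ as row $j$ of the second factor. Define
$$F_{(k,j)}:=(T^j\otimes\iota_j)(F_k)\subseteq D_{[k-3,k+3]\times[j,j+1]}.$$
These are type $\mathrm I_\infty$ factors, and they commute by Steps 2 and 3. By \eqref{eq:layer} and Step 4, each local algebra of $D$ lies in the algebra generated by finitely many of them. Lemma \ref{lem:recognize} gives $D\cong\LL(\Z^2)$. Finally, $D\cong\fB^\infty$ by regrouping the two ancillas at each site.
\end{proof}

\begin{cor}\label{cor:net}
If $\cB$ is of conformal type, then $\fB(\cB)^\infty\cong\LL(\Z^2)$.
\end{cor}

\begin{proof}
By Theorems \ref{thm:conformal}, \ref{thm:fusion} and \ref{thm:net}, the conclusion holds for $\Rep(\cA)$ and for $\cZ(\cC)$. It is preserved by reversing the braiding and by Deligne products. In the notation of Definition \ref{def:conformaltype}, it therefore holds for both $\cZ(\cC_1)$ and $\cB\boxtimes\cZ(\cC_1)$. Hence
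$$\fB(\cB)^\infty\cong\fB(\cB)^\infty\otimes\fB(\cZ(\cC_1))^\infty\cong\fB\big(\cB\boxtimes\cZ(\cC_1)\big)^\infty\cong\LL(\Z^2).\qedhere$$
\end{proof}

\section{Disentangling results}

\subsection{Stable triviality of Walker--Wang states}

When the boundary algebra is a tensor product, its degrees of freedom can be swapped out one site at a time. Doing so removes all entanglement across the boundary.

\begin{prop}\label{prop:cut}
Suppose that $\fB(\cB)^\infty\cong\LL(\Z^2)$, and fix a half-space $\mathbb H=\{x_k\le0\}$. Add ancillas in a pure product state on the planes $x_k=0$ and $x_k=1$. Then there is a circuit, supported within a bounded distance of these planes, that carries $\psi_\cB$ together with the ancillas to a state which is a product across $\mathbb H$ and its complement.
\end{prop}

\begin{proof}
Let $\fB$ be as in Theorem \ref{thm:jnp}. Use the ancillas on $x_k=0$ to form $\fB^\infty$, and fix an isomorphism $\theta:\LL(\Z^2)\to\fB^\infty$ of spread $R$. Let $E$ be the copy of $\LL(\Z^2)$ on $x_k=1$. Its state $\omega$ is a product of vector states, with rank one support projections $e_y$. Let $\psi'$ be the total initial state.

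Extend each $\Gamma_\Lambda$ to $\fB^\infty_I\vt E_I$ by the identity on the ancillas. Property (W1) still holds. So does (W2), for operators supported in $\mathbb H$, because the local algebras of $S$ are finite-dimensional.

For $y\in\Z^2$, let $s_y\in\theta(\LL_y)\vt E_y$ be the unitary that swaps the two type I factors. The $s_y$ commute with each other. Choose boundary boxes $\Lambda_y$ of uniformly bounded size whose faces contain $\{y\}^{+R}$, and define unitary gates
$$g_y:=\Gamma_{\Lambda_y}(s_y)+1-p_{\Lambda_y}.$$
Arrange these gates in finitely many layers with disjoint supports, and let $\varphi$ be the state after the resulting circuit. For each boundary box $\Delta\supseteq\Lambda_y$, (W1) shows that $g_y$ commutes with $p_\Delta$ and $g_yp_\Delta=\Gamma_\Delta(s_y)$.

Let $a$ be a local operator supported in $\mathbb H$. By (W1) and (W2), there is a local element $c\in\LL(\Z^2)$ such that
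$$p_\Delta ap_\Delta=\Gamma_\Delta(\theta(c))$$
for all sufficiently large boundary boxes $\Delta$. Choose a box $Y\subseteq\Z^2$ that contains the support of $c$ and the labels of all gates in the light cone of $a$. Take $\Delta$ large enough to contain $\Lambda_y$ for all $y\in Y$. Let $V$ be the product of the gates $g_y$, $y\in Y$, in the order of the circuit, and put $s_Y=\prod_{y\in Y}s_y$. Then $Vp_\Delta=\Gamma_\Delta(s_Y)$. Since $\psi'(p_\Delta)=1$,
\begin{equation}\label{eq:afterswap}
\varphi(a)=\psi'(p_\Delta V^*aVp_\Delta)=\psi'\big(\Gamma_\Delta(s_Y^*\,\theta(c)\,s_Y)\big)=\omega(c).
\end{equation}
The last equality holds because $s_Y^*\theta(c)s_Y$ is the copy of $c$ in $E$.

Now put $e_Y=\bigotimes_{y\in Y}e_y$ and $P=\Gamma_\Delta(\theta(e_Y))$. This is a projection supported in $\mathbb H$. Applying \eqref{eq:afterswap} to $P$ gives $\varphi(P)=\omega(e_Y)=1$. Also $P\le p_\Delta$, so
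$$PaP=\Gamma_\Delta(\theta(e_Yce_Y))=\omega(c)P=\varphi(a)P.$$
Any local operator $a'$ supported outside $\mathbb H$ commutes with $P$. Therefore $\varphi(aa')=\varphi(PaPa')=\varphi(a)\varphi(a')$.
\end{proof}

Cutting in one direction only reduces a state to a stack of two-dimensional states, which might be topologically ordered. The next result shows that cuts in all directions suffice, even though they need not be compatible with each other. The last part of its proof is the Eilenberg swindle for invertible states, as used in \cite{KSY}.

\begin{prop}\label{prop:threecuts}
Let $\psi$ be a pure state of a spin system over $\Z^d$, and let $\ell\ge1$. Suppose that for each $k=1,\dots,d$ there are a pure product ancilla state $\omega_k$ and a circuit $U_k$ such that $\varphi_k=(\psi\otimes\omega_k)\circ U_k$ is the product of its restrictions to the slabs
$$\Sigma_{k,n}=\{x\ :\ n\ell<x_k\le(n+1)\ell\},\qquad n\in\Z.$$
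Then $\psi$ is stably trivial.
\end{prop}

\begin{proof}
Call a state on a region $Y$ \emph{$r$-preparable} if, after adjoining extra tensor factors at sites of $Y^{+r}$, it extends to a state made from a pure product state by a circuit of size at most $r$. Tensoring with pure product ancillas and discarding tensor factors both preserve this property. We use two further observations, in which $r'$ depends only on $r$, $c$ and $d$.
\begin{enumerate}[label=(\alph*)]
\item If $\varphi|_{Y^{+c}}$ is $r$-preparable and $U$ is a circuit of size at most $c$, then $(\varphi\circ U)|_Y$ is $r'$-preparable. Indeed, it suffices to apply the gates of $U$ that are supported in $Y^{+c}$.
\item A tensor product of $r$-preparable states on disjoint regions is $r'$-preparable. Indeed, give each state its own extra factors and run the circuits in parallel.
\end{enumerate}
Let $c$ bound the sizes of all the $U_k$.

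We claim that for $0\le j<d$ and each $w$, there is an $r$ such that $\psi|_Y$ is $r$-preparable for every region $Y=\Z^j\times Q$, where $Q\subseteq\Z^{d-j}$ is a box with sides at most $w$. For $j=0$, the region is bounded, and a single gate prepares a purification of $\psi|_Y$.

Suppose that the claim holds for $j-1$, and let $Y=\Z^j\times Q$. Put $Y_n=Y^{+c}\cap\Sigma_{j,n}$. Each $Y_n^{+c}$ is the product of $\Z^{j-1}$ with a box whose sides are bounded in terms of $w$, $c$ and $\ell$. By induction and (a), the states $\varphi_j|_{Y_n}$ are preparable with a common constant. Their tensor product is $\varphi_j|_{Y^{+c}}$, which is preparable by (b). Applying (a) to $U_j^{-1}$ and discarding the ancillas shows that $\psi|_Y$ is preparable. The constants depend on $Y$ only through $w$, so the claim follows.

Let $\chi_n$ be the restriction of $\varphi_d$ to $\Sigma_{d,n}$. By the claim for $j=d-1$ and (a), the $\chi_n$ are $r$-preparable for a common $r$. They are pure, because their tensor product $\varphi_d$ is pure. Any extension of a pure state to additional tensor factors is a product. So there are states $\chi_n'$, on extra factors located in $\Sigma_{d,n}^{+r}$, such that $\chi_n\otimes\chi_n'$ is made from a pure product state by a circuit of size at most $r$.

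Write $\chi_{n,m}$ and $\chi'_{n,m}$ for the translates of $\chi_n$ and $\chi_n'$ by $(m-n)\ell$ in direction $d$. For $n\ge0$,
$$\chi_n\ \sim\ \chi_{n,n}\otimes\bigotimes_{m\ge n}\big(\chi'_{n,m}\otimes\chi_{n,m+1}\big)\ =\ \bigotimes_{m\ge n}\big(\chi_{n,m}\otimes\chi'_{n,m}\big).$$
Here the first step creates each pair from ancillas and moves one member a distance $\ell$. The state on the right is disentangled by reversing the preparing circuits. For $n<0$, do the same with $m\le n$, moving in the opposite direction.

All of these circuits have uniformly bounded size. Each site is involved for only finitely many pairs $(n,m)$, since $|n|\le|m|$. They can therefore be run in parallel, and $\psi\sim\bigotimes_n\chi_n$ is stably trivial.
\end{proof}

\begin{thm}\label{thm:state}
If $\cB$ is of conformal type, then the Walker--Wang ground state $\psi_\cB$ is stably trivial.
\end{thm}

\begin{proof}
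By Corollary \ref{cor:net}, Proposition \ref{prop:cut} applies in each direction $k$. Since $\psi_\cB$ is translation invariant, translates of the resulting circuit cut it between $x_k=n\ell$ and $x_k=n\ell+1$, for every $n$. For large $\ell$ these translates have disjoint supports, so together they form a circuit $U_k$.

Each translate makes the state a product across its own plane. The other translates preserve this property, because each of them acts on one side of that plane. The final state is thus a product over slabs, and Proposition \ref{prop:threecuts} applies.
\end{proof}

\subsection{Stable triviality of quantum cellular automata}

The following lemma is due to Jones, Sopenko and Thorngren \cite{JST}. We include a proof in our conventions.

\begin{lem}\label{lem:fix}
If a QCA $\beta$ on $\LL(\Z^d)$ preserves a pure product state, then $\beta\otimes\id_{\LL(\Z^d)}$ is a circuit.
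\end{lem}

\begin{proof}
We first recall from \cite{ANW} that $\delta\otimes\delta^{-1}$ is a circuit for every QCA $\delta$. If $\mathsf s$ is the on-site swap of two copies of the system, then
$$\delta\otimes\delta^{-1}=\big((\delta\otimes\id)\circ\mathsf s\circ(\delta^{-1}\otimes\id)\big)\circ\mathsf s.$$
The first factor is conjugation by a family of commuting unitaries with bounded supports, so it is a circuit.

Let the preserved state be given by unit vectors $\xi_x\in H_x$. On $\bigotimes_x(H_x,\xi_x)$, the automorphism $\beta$ is implemented by a unitary $u$ that fixes the reference vector. Put $K_x=\bigotimes_{n\in\N}(H_x,\xi_x)$. The infinite tensor power $u^{\otimes\N}$ is a unitary on $\bigotimes_xK_x$, where the product is again taken along the reference vectors.

The von Neumann algebra $B(\bigotimes_{x\in\Lambda}K_x)$ is generated by the copies of $\LL_\Lambda$. Hence $\Ad u^{\otimes\N}$ and its inverse map it into the corresponding algebra of $\Lambda^{+R}$, where $R$ bounds the spreads of $\beta$ and $\beta^{-1}$. This defines a QCA $\widehat\beta$ on the spin system with sites $K_x$.

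Relabelling the copies gives on-site unitaries $H_x\otimes K_x\cong K_x$ that carry $\beta\otimes\widehat\beta$ to $\widehat\beta$. Now write
$$\beta\otimes\id\otimes\id=\big(\beta\otimes\widehat\beta\otimes\widehat\beta^{-1}\big)\circ\big(\id\otimes\widehat\beta^{-1}\otimes\widehat\beta\big).$$
The second factor is a circuit. The first is on-site conjugate to $\widehat\beta\otimes\widehat\beta^{-1}$, so it is also a circuit. The two added systems together form a copy of $\LL(\Z^d)$.
\end{proof}

\begin{thm}\label{thm:qca}
Let $\alpha$ be a QCA of a spin system over $\Z^3$. Suppose that $\omega\circ\alpha\sim\psi_\cB$ for some pure product state $\omega$ and some $\cB$ of conformal type. Then $\alpha\otimes\id_{\LL(\Z^3)}$ is a circuit.
\end{thm}

\begin{proof}
Let $\omega'$ be the tensor product of $\omega$ with a pure product state of $\LL(\Z^3)$. By Theorem \ref{thm:state}, the state $\omega'\circ(\alpha\otimes\id)$ is carried to a pure product state by a circuit. Any two pure product states differ by on-site unitaries. So there is a circuit $U$ such that $\beta=(\alpha\otimes\id)\circ U$ preserves $\omega'$. By Lemma \ref{lem:fix}, $\beta\otimes\id$ is a circuit. Hence so is $\alpha\otimes\id\otimes\id$, and we merge the two ancilla systems.
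\end{proof}

\begin{cor}\label{cor:abelian}
Every QCA that disentangles the Walker--Wang state of a pointed unitary modular category is a circuit after stabilization. In particular, this holds for the three-fermion QCA of \cite{HFH}.
\end{cor}

\begin{remark}
The automata that become circuits after stabilization are closed under composition, inversion and stacking. They include the shifts, by Lemma \ref{lem:fix}. Haah classified translation invariant Clifford QCA on prime qudits up to circuits, shifts and coarse-graining \cite{Haah25}. In three dimensions, generators for this classification are constructed in \cite{Sun1} as disentanglers of abelian Walker--Wang models. Given those results, Corollary \ref{cor:abelian} covers every translation invariant Clifford QCA on prime qudits in three dimensions. It applies equally to non-Clifford disentanglers, such as those for the chiral semion theory \cite{Shirley,Sun2}.
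\end{remark}

\subsection{Walker--Wang states as invertible phases}

A state is \emph{invertible} if its tensor product with some other state is stably trivial. Let $\mathrm{IP}(\Z^3)$ be the group of invertible states modulo $\sim$. By \cite[Theorem A]{JST}, each class in this group is obtained by applying a QCA on $\LL(\Z^3)$ to a pure product state.

\begin{cor}\label{cor:witt}
For every unitary modular tensor category $\cB$, the state $\psi_\cB$ is invertible, and is disentangled by a QCA after stabilization. The assignment $\cB\mapsto\psi_\cB$ defines a homomorphism from the unitary Witt group to $\mathrm{IP}(\Z^3)$, which vanishes on the classes of completely rational conformal nets.
\end{cor}

\begin{proof}
The model for $\cB\boxtimes\cB'$ is the stack of the models for $\cB$ and $\cB'$. By Theorem \ref{thm:state}, $\psi_{\cZ(\cC)}$ is stably trivial for every unitary fusion category $\cC$. So the class of $\psi_\cB$ depends only on the Witt class of $\cB$. Since $\cB\boxtimes\cB^{\rev}\cong\cZ(\cB)$ \cite{Mueger}, the state $\psi_{\cB^{\rev}}$ is an inverse. The existence of a disentangler now follows from \cite{JST}, and the final assertion is Theorem \ref{thm:state}.
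\end{proof}

Thus a non-trivial Walker--Wang phase could only come from a modular category that is not realized by any completely rational conformal net, even up to Witt equivalence. Two questions remain open.

\begin{quest}
Does every unitary modular tensor category have a split realization? Does every QCA on finite-dimensional spins over $\Z^3$ become a circuit after stabilization?
\end{quest}

\end{document}
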